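# A short proof of the Rios–Sawyer–Wheeden hypoellipticity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rios, Sawyer and Wheeden proved that continuous weak solutions of a class of infinitely degenerate quasilinear equations are smooth, with interior estimates in terms of the supremum norm, and they solved the Dirichlet problem. We give a short proof of both results that uses only classical tools. The proof also removes the continuity assumption.

## 1. Results

Let $\Omega\subset\mathbb R^n$ be open, with $n\ge2$. Consider

$$\operatorname{div}\mathcal A(x,w)\nabla w+\gamma(x,w)\cdot\nabla w+f(x,w)=0,\tag{1}$$

where $\mathcal A,\gamma,f$ are smooth on $\Omega\times\mathbb R$ and $\mathcal A$ is symmetric. Write $|\xi|_{\mathcal A}^2=\mathcal A\xi\cdot\xi$. Let $k^1,\dots,k^n$ be nonnegative $C^2$ functions of $(x,z)$, and put $k^*=\min_i k^i$. We assume the following.

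**(H1)** $\sum k^i\xi_i^2\le|\xi|_{\mathcal A}^2\le\Lambda\sum k^i\xi_i^2$, and $\max_i k^i>0$.

**(H2)** Every point of $\Omega$ is interior to arbitrarily small *good boxes*. These are closed axis-parallel boxes such that, for all $z$ and all $j\ne i$, we have $k^j(\cdot,z)>0$ on both closed faces normal to $e_i$.

**(H3)** On each compact subset of $\Omega\times\mathbb R$ there is a constant $B$ such that
$$|\mathcal A_z\xi|+|\gamma_z\cdot\xi|\le B\sqrt{k^*}\,|\xi|_{\mathcal A},\qquad |\mathcal A_{zz}\xi|+\sum_i|\mathcal A_{x_iz}\xi|+|\gamma\cdot\xi|\le B|\xi|_{\mathcal A}.$$

These follow from Conditions 2.3, 2.5, 2.10 and Definition 2.7 of [RSW2]. All references to that paper are to its arXiv version.

Let $H$ be the space of $v\in L^2_{\rm loc}$ whose weak derivatives $\sqrt{k^i(x,0)}\,\partial_iv$ lie in $L^2_{\rm loc}$. A *weak solution* is a function $w\in H\cap L^\infty_{\rm loc}$ such that
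$$\mathcal B(w,\psi):=\int\mathcal A(x,w)\nabla w\cdot\nabla\psi-\psi\,\gamma(x,w)\cdot\nabla w-\psi f(x,w)=0$$
for all compactly supported Lipschitz $\psi$. The integral makes sense by (H3) and (2) below.

**Theorem 1.** *Every weak solution of (1) is smooth. If $\Omega''\Subset\Omega'\Subset\Omega$, $N\geq1$, $M>0$ and $|w|\le M$ on $\Omega'$, then*
$$\|w\|_{C^N(\Omega'')}\le C.$$
*Here $C$ depends only on $n,N,M,\Lambda,(k^i),\Omega',\Omega''$, and on $B$, $\|\mathcal A\|_{C^{N+2}}$, $\|\gamma\|_{C^{N+1}}$, $\|f\|_{C^{N+1}}$ taken over $\Omega'\times[-2M,2M]$.*

**Theorem 2.** *Let $D\Subset\Omega$ be a convex $C^2$ domain with positive principal curvatures, and suppose $zf(x,z)\le0$. For each $\varphi\in C(\partial D)$, equation (1) has a solution $w\in C^\infty(D)\cap C(\overline D)$ with boundary values $\varphi$. It satisfies $|w|\le\max|\varphi|$, and hence the estimates of Theorem 1 with $\Omega'=D$. If $\gamma=0$ and $f_z\le0$, it is unique in $C^2(D)\cap C(\overline D)$.*

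### Previous results

Fediĭ [Fe] proved that $\partial_x^2+k(x)\partial_y^2$ is hypoelliptic when $k$ is smooth and positive for $x\neq0$. Sawyer and Wheeden [SW] obtained quasilinear estimates in the plane.

The best previous results for (1) are Theorems 2.17 and 2.18 of Rios, Sawyer and Wheeden [RSW2]. The first is Theorem 2 for compactly supported $\gamma$ and $f_z\le0$. The second is Theorem 1 for continuous $w$, with $\gamma=0$, $zf\le0$ and $f_z\le0$. Their 62-page paper also relies on the main theorem of [RSW1], and I know of no other proof. Later papers [KR, KRSS, KS] prove continuity of weak solutions for rough coefficients under further geometric assumptions.

### What is new

The proof rests on two arguments.

* One energy inequality bounds the derivatives of every order (§3). It replaces the separate first- and second-derivative estimates of [RSW2] and all use of [RSW1].
* A De Giorgi iteration in doubled variables gives equicontinuity (§4). This supplies the smallness needed in §3.

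In [RSW2, §5] the corresponding smallness is sought by rescaling $w$. That rescaling leaves the relevant product $B\|w\|_\infty$ unchanged, so we prove equicontinuity instead. Section 4 is not needed for the qualitative statement that continuous weak solutions are smooth.

Theorem 1 requires no continuity and no sign conditions, and it allows a drift. We also never use the subordination condition $|\mathcal A_{x_i}\xi|\le B|\xi|_{\mathcal A}$, which enters the proofs in [RSW2].

### Tools

Besides the Sobolev and Poincaré inequalities and the classical maximum principle, we use two standard facts.

**(F)** *Friedrichs' lemma* [Fr]. If $X$ is a locally Lipschitz vector field and $v,Xv\in L^2_{\rm loc}$, then the mollifications $v_j$ of $v$ satisfy $Xv_j\to Xv$ in $L^2_{\rm loc}$.

**(E)** *Uniformly elliptic existence* [GT, Theorems 15.19 and 6.17]. Let $D\Subset\Omega$ be a convex domain. Suppose $\mathcal A$ is positive definite and $\mathcal A_z,\gamma_z,f_z$ vanish for large $|z|$. Then (1) has a solution in $C^\infty(D)\cap C(\overline D)$ with any prescribed continuous boundary values.

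## 2. The regularized equation

Fix open sets $\omega\Subset\Omega'\Subset\Omega$ and $M>0$. In §§2–4, $w\in C^\infty(\omega)$ satisfies $|w|\le M$ and solves (1) with $\mathcal A$ replaced by
$$A=\mathcal A+\varepsilon I,\qquad0<\varepsilon\le1.$$
**Constants and neighbourhoods never depend on $w$ or $\varepsilon$.** They depend on the coefficients only through the quantities listed in Theorem 1, taken over $\Omega'\times[-M,M]$.

**Proposition 3.** *For $\omega'\Subset\omega$ and $N\ge1$, we have $\|w\|_{C^N(\omega')}\le C$.*

We first record some consequences of the hypotheses on $\omega\times[-M,M]$.

**The smallest eigenvalue.** By (H1) and (H3), $|\mathcal A_z\xi\cdot\xi|\le B|\xi|^2_{\mathcal A}$. Put $a_i(x)=\mathcal A_{ii}(x,0)$. Gronwall's inequality gives
$$\mathcal A(x,z)\asymp\operatorname{diag}(a_i(x)),\qquad k^i(x,z)\asymp a_i(x),\qquad\operatorname{tr}\mathcal A\ge c.\tag2$$
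By Taylor's formula, a function $g\geq 0$ with bounded $C^2(\Omega')$ norm satisfies Glaeser's inequality $|\nabla g|\le C\sqrt g$ on $\omega$. In particular, the functions $\sqrt{a_i+\varepsilon}$ have bounded gradients. Define
$$\kappa=c_0\Big(\sum_i(a_i+\varepsilon)^{-1/2}\Big)^{-1}\asymp\min_i\sqrt{a_i+\varepsilon}.$$
For a small constant $c_0$,
$$A\ge2\kappa^2I,\qquad|\nabla\kappa|\le C,\qquad|\mathcal A_z\xi|+|\gamma_z\cdot\xi|\le C\kappa|\xi|_A.\tag3$$

**Square roots.** Let $\tau(x,z)=(A-\kappa^2I)^{1/2}$. Then, for every symmetric matrix $S$,
$$|\mathcal A_{x_l}:S|\le C|A^{1/2}S|,\qquad|\tau_{x_l}|\le C,\qquad|\tau_z|\le C\kappa.\tag4$$
The first two are versions of the inequalities of Oleĭnik and of Freidlin and Phillips–Sarason.

To prove (4) at a point, use an orthonormal eigenbasis of $A$ there, with eigenvalues $\lambda_i$. Apply Glaeser's inequality to $|\xi|_{\mathcal A}^2$, where $\xi$ is the sum or difference of two basis vectors. This gives $|(\mathcal A_{x_l})_{ij}|\le C(\sqrt{\lambda_i}+\sqrt{\lambda_j})$, which proves the first bound. The other two follow from this, (3), and the identity
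$$(\partial\tau)_{ij}=\frac{(\partial(A-\kappa^2I))_{ij}}{\tau_i+\tau_j},\qquad\tau_i=\sqrt{\lambda_i-\kappa^2}\ge\sqrt{\lambda_i/2}.$$

**Cutoffs.** We use cutoffs adapted to boxes, as in [Fe, RSW2]. Let $x_0$ be interior to a good box $R\subset\omega$. Let $S_i\subset R$ be a thin closed neighbourhood of the two faces normal to $e_i$, chosen so that $x_0\notin S_i$ and $a_j\ge c$ on $S_i$ for $j\ne i$.

Choose smooth functions $\chi_i(x_i)$ on $R$, with values in $[0,1]$, supported in $S_i$ and equal to $1$ near those faces. On $S_i$ we have $a_i+\varepsilon\le C_R\kappa^2$. So $\zeta=\prod(1-\chi_i)$ equals $1$ near $x_0$, vanishes near $\partial R$, and satisfies
$$|\nabla\zeta|_A\le C_R\,\kappa.\tag5$$

## 3. Derivatives of all orders

We deduce Proposition 3 from the following lemma, which is proved in §4.

**Lemma 4.** *Given $x_0\in\omega$ and $\delta>0$, there is a neighbourhood of $x_0$, independent of $w$ and $\varepsilon$, on which $|w-w(x_0)|\le\delta$.*

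Call a nonnegative quantity *controlled* if its integral over each compact subset of $\omega$ is bounded by a constant. It suffices to check this near each point $x_0$. Put $W=1+|\nabla w|_A$, so that $\kappa|\nabla w|\le W$.

**Step 1: a Hardy inequality** (compare [RSW2, Lemma 5.2]). Take a good box $R$ around $x_0$ on which $|x-x_0|\le\delta$ and $|w-w(x_0)|\le\delta$. Let $h=(w-w(x_0))^2+|x-x_0|^2$. For small $\delta$, the equation and (H3) give
$$\operatorname{div}A\nabla h=2|\nabla w|_A^2+2\operatorname{tr}A+O(\delta W)\ge cW^2,\qquad|\nabla h|_A\le C\delta W.$$
Multiply by $\phi^2$, where $\phi$ is smooth and supported in $R$. Integration by parts and Cauchy–Schwarz give
$$\int W^2\phi^2\le C\delta^2\int|\nabla\phi|_A^2,\tag6$$
with $C$ independent of $R$ and $\delta$. Taking $\phi=\zeta$ shows that $|\nabla w|_A^2$ is controlled.

**Step 2: the differentiated equation.** Fix $m\ge1$. Let $v=(v_\alpha)=(\partial^\alpha w)_{|\alpha|=m}$ and $Y=1+\sum_{1\le j<m}|D^jw|$. Put $Q=W|v|+Y^{m+2}$. We claim that
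$$\operatorname{div}(A\nabla v_\alpha+F_\alpha)=G_\alpha,\qquad|F_\alpha\cdot\xi|\le CQ|\xi|_A,\qquad|G_\alpha|\le C(|\nabla v|_A+Q).\tag7$$
Indeed, $\partial^\alpha(A\nabla w)-A\nabla v_\alpha$ is a sum of terms
$$T=(\partial_x^\beta\partial_z^j\mathcal A)\,\partial^{\alpha_1}w\cdots\partial^{\alpha_j}w\,\nabla\partial^{\alpha_0}w,\qquad|\beta|+j\ge1.$$
The $j+1$ derivatives of $w$ in $T$ have positive orders, with sum $m+1-|\beta|$. There are five cases.

1. If $(|\beta|,j)=(0,1)$, then (3) gives $|T\cdot\xi|\le C\kappa(|\nabla w||v|+Y^2)|\xi|_A$.
2. If $(|\beta|,j)=(1,1)$ or $(0,2)$, then (H3) gives $|T\cdot\xi|\le CY^3|\xi|_A$.
3. If $(|\beta|,j)=(1,0)$, then (4) and the bound $|\mathcal A_{x_iz}\nabla w|\le CW$ give $|\operatorname{div}T|\le C(|\nabla v|_A+W|v|)$.
4. If $(|\beta|,j)=(2,0)$, then $|\operatorname{div}T|\le C(|v|+Y^2)$.
5. If $|\beta|+j\ge3$, all the orders are at most $m-2$, so $|\operatorname{div}T|\le CY^{m+2}$.

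Cases 1–2 go into $F_\alpha$, and cases 3–5 go into $G_\alpha$. The same expansion bounds $\partial^\alpha(\gamma\cdot\nabla w+f)$ by $C(|\nabla v|_A+Q)$, since $|\gamma\cdot\xi|\le C|\xi|_A$ and $|\gamma_z|\le C\kappa$. This proves (7), using $m+1$ derivatives of $\mathcal A$ and $m$ derivatives of $\gamma$ and $f$.

**Step 3: induction.** We show by induction on $m$ that $|\nabla v|_A^2$ and all powers of $s=(1+|v|^2)^{1/2}$ are controlled.

By the induction hypothesis, all powers of $Y$ are controlled. So is $\kappa^2s^2$, because $\kappa|v|\le C|\nabla D^{m-1}w|_A$. When $m=1$ this uses Step 1.

Suppose that $\kappa^2s^{2p}$ is controlled for some $p\ge1$. Test (7) with $\zeta^2s^{2p-2}v_\alpha$ and sum over $\alpha$. Note that
$$\sum_\alpha A\nabla v_\alpha\cdot\nabla(s^{2p-2}v_\alpha)\ge s^{2p-2}|\nabla v|_A^2.$$
With $\phi=\zeta s^p$, Young's inequality gives
$$\int\zeta^2s^{2p-2}|\nabla v|_A^2+\int|\nabla\phi|_A^2\le C\int W^2\phi^2+C\int\Big(|\nabla\zeta|_A^2s^{2p}+\zeta^2Y^{2p(m+2)}\Big).$$
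Here $C$ depends on $m$ and $p$, but not on $R$ or $\delta$. For small $\delta$, the first term on the right is absorbed by (6). The second is bounded by (5). Hence $|\nabla v|_A^2$ and $s^{2p}$ are controlled, and $\int(\phi^2+|\nabla\phi|_A^2)\le C$.

By (3), $|\nabla(\kappa\phi)|\le|\nabla\phi|_A+C\phi$. The Hölder and Euclidean Sobolev inequalities now give
$$\int\kappa^2\phi^{2+2/n}\le\|\kappa\phi\|_{2n/(n-1)}^2\,\|\phi\|_2^{2/n}\le C.$$
So we may replace $p$ by $p(1+1/n)$ and repeat. This completes the induction. Taking $m=N+1$ and applying the Sobolev embedding proves Proposition 3. ∎

## 4. Equicontinuity: proof of Lemma 4

Let $b(x)=\operatorname{div}_x\mathcal A(x,0)$ and $P=A(x,w):D^2+b\cdot\nabla$. Expanding the equation and using (H3) and (3), we get
$$|Pw|\le C+C(1+\kappa|\nabla w|)\,|\nabla w|_A.\tag8$$
Fix $0<\eta\le1/(4M)$. From now on, constants may depend on $\eta$ and $x_0$. By (8),
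$$P(\pm w+\eta w^2)\ge2\eta|\nabla w|_A^2-\tfrac32|Pw|\ge-L_0(1+\kappa^2|\nabla w|^2)$$
for some constant $L_0$. Put $L=L_0+1+2M$.

**Step 1: localization.** We construct a good box $R$ around $x_0$ and a function $\theta\ge0$ on $R$ such that
$$\theta\le\eta\text{ near }x_0,\qquad\theta\ge L\text{ near }\partial R,\qquad P\theta\le-L+C\kappa^2.\tag9$$
With $d=\operatorname{diam}R$, take
$$\theta=L_1(d^2-|x-x_0|^2)+L\sum_i\chi_i^2\,(1+e^{-\lambda a_i}).$$
Write $P^z=\mathcal A(x,z):D^2+b\cdot\nabla$ for $|z|\le M$. Choose $L_1$ large and then $d$ small. The first summand $\theta_0$ then satisfies $\theta_0\le\eta$ and $P^z\theta_0\le-L-2$.

Let $Z=\{x\in R:\min_ia_i(x)=0\}$. At a point of $Z\cap S_i$ we have $a_i=0$, $\nabla a_i=0$, $D^2a_i\ge0$ and $\mathcal Ae_i=0$. Expanding the inequality $\mathcal A_{ij}(\cdot,0)^2\le a_ia_j$ to second order in the direction $e_j$ gives $(\partial_j\mathcal A_{ij}(x,0))^2\le\frac12a_j\partial_j^2a_i$. By (2), it follows that $b_i^2\le C\,\mathcal A:D^2a_i$. At such a point, therefore,
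$$P^z\big[\chi_i^2(1+e^{-\lambda a_i})\big]=4\chi_i'\chi_ib_i-\lambda\chi_i^2\,\mathcal A:D^2a_i\le C/\lambda.$$
So for large $\lambda$ we have $P^z\theta\le-L-1$ on $Z$.

Since $P^z\theta$ is Lipschitz in $x$, it is at most $-L$ on a fixed neighbourhood of $Z$. Outside that neighbourhood, $\kappa\ge c$. Finally, $\varepsilon|\Delta\theta|\le C\kappa^2$. This proves (9).

**Step 2: doubling the variables** (as in Ishii–Lions [IL]). Put $u_\pm=\pm w+\eta(w^2-M^2)-\theta$. Then
$$|\nabla w|\le2|\nabla u_\pm|+C,\qquad Pu_\pm\ge1-C\kappa^2(1+|\nabla u_\pm|^2).$$
For $X=(x,y)\in R\times R$, let $U(X)=u_+(x)+u_-(y)$. It satisfies
$$U\le2M,\qquad U(x,y)+U(y,x)\le0,\qquad U\le0\text{ near }\partial(R\times R).\tag{10}$$
Define vector fields $V_0=(b(x),b(y))$ and, for $1\le j\le n$,
$$V_j=\big(\tau(x,w(x))e_j,\ \tau(y,w(y))e_j\big),\qquad V_{n+j}=(\kappa(x)e_j,0),\qquad V_{2n+j}=(0,\kappa(y)e_j).$$
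Set
$$\mathcal Pg=\sum_{j\ge1}D^2g(V_j,V_j)+V_0\cdot\nabla g,\qquad\Gamma(g)=\sum_{j>n}(V_j\cdot\nabla g)^2.$$
Since $U$ has no mixed $x,y$ derivatives, $\mathcal PU=Pu_+(x)+Pu_-(y)$. Together with (3) and (4), this gives
$$\mathcal PU\ge2-C\big(\Gamma(U)+\kappa(x)^2+\kappa(y)^2\big),\qquad|\nabla V_j|^2\le C(1+\Gamma(U)).\tag{11}$$

Let $\mu(r)$ be the maximum of $U$ over the strip of points of $R\times R$ within distance $r$ of the diagonal.

**Claim.** *There are $c,r_0>0$ such that $r\le r_0$ and $\mu(r)\ge\eta$ imply $\mu(r/2)\le\mu(r)-c$.*

Given the claim, a bounded number of halvings yields a fixed $r$ with $\mu(r)<\eta$. Then $w(x)-w(y)\le(3+2M^2)\eta$ for all $x,y$ near $x_0$, which proves the lemma. It remains to prove the claim.

**Step 3: an energy inequality on the worst ball.** Let $K\ge1$ be large, with $e^{-K}\le\eta$, and take $r_0\le e^{-K}$. The constants $C$ below do not depend on $K$ or $r$. On the strip, use Moser's logarithm
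$$\ell=\Phi(U)=1-K^{-1}\log\big(1+e^{2K}(\mu(r)-U)\big)\le1.$$
We have $\Phi'=K^{-1}e^{K(1+\ell)}$ and $\Phi''=K\Phi'^2$. Where $\ell>0$, it follows that $K\le\Phi'\le r^{-2}$ and $U>\mu(r)-e^{-K}\ge0$.

For $p\in\mathbb R^n$ write $\bar p=(p,p)$. For $\frac14\le h\le\frac12$, set
$$g_{p,h}=\big(\ell-r^{-2}|X-\bar p|^2-h\big)_+,\qquad\mathcal N(h)=\max_p\,r^{-2n}\!\int g_{p,h}^3\,dX.$$
Then $g_{p,h}\le1$, and $g_{p,h}$ is supported in $B_{0.87r}(\bar p)$.

Suppose $\mathcal N(h)>0$. Fix a maximizer $p$ and write $g=g_{p,h}$. If $r_0$ is small, (10) gives $B_{2r}(\bar p)\subset R\times R$. Put
$$\kappa_0=\min_{|x-p|\le r}\kappa(x)>0,\qquad q=\kappa_0^2/r^2.$$
On $\{g>0\}$ we have $\Gamma(U)\le\Phi'\Gamma(U)\le\Gamma(\ell)$, and (11) gives
$$\mathcal P\ell\ge\Phi'\,\mathcal PU+K\Gamma(\ell)\ge(K-C)(1+\Gamma(\ell))-Cq.\tag{12}$$

We now use the maximality of $p$. On $B_r(\bar p)$, write each $V=V_j$ as $\bar v+E$ with a constant vector $v\in\mathbb R^n$. Take $v=b(p)$ if $j=0$, $v=\tau(p,0)e_j$ if $1\le j\le n$, and $v=0$ if $j>n$. By (3) and (4), $|E|\le C(\kappa_0+r)$. For $j=0$ we even have $|E|\le Cr$ and $|\nabla V|\le C$.

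The function $I(t)=\int g_{p+tv,h}^3$ has a maximum at $t=0$. For small $t$, the change of variables $X\mapsto X+tV(X)$ gives
$$I(t)=\int_{B_{0.9r}(\bar p)}(G_t)_+^3\,J_t\,dX,$$
where
$$G_t=\ell(X+tV)-r^{-2}|X-\bar p+tE|^2-h,\qquad J_t=\det(\mathrm{Id}+t\nabla V).$$
At $t=0$ we have $|\dot J|^2+|\ddot J|\le C|\nabla V|^2$ and
$$\dot G=V\cdot\nabla\ell-2r^{-2}(X-\bar p)\cdot E,\qquad\ddot G=D^2\ell(V,V)-2r^{-2}|E|^2.$$

For $j=0$, the condition $I'(0)=0$ gives $\int g^2\,V_0\cdot\nabla\ell\le C\int g^2$. For $j\ge1$,
$$0\ge I''(0)=\int\big(6g\dot G^2+3g^2\ddot G+6g^2\dot G\dot J+g^3\ddot J\big)\ge\int\big(3g\dot G^2+3g^2\ddot G-Cg^2|\nabla V|^2\big).$$
When $j>n$ we have $E=V$, so $\dot G=V\cdot\nabla g$ on $\{g>0\}$. Summing over $j$ and using (11), we obtain
$$\int g\,\Gamma(g)+\int g^2\,\mathcal P\ell\le C\int g^2\big(1+q+\Gamma(\ell)\big).$$
Insert (12) and take $K$ large. Since $\Gamma(\cdot)\ge\kappa_0^2|\nabla\cdot|^2$, the degenerate factor $\kappa_0^2$ cancels from both sides:
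$$\int g|\nabla g|^2+K\int g^2|\nabla\ell|^2\le Cr^{-2}\int g^2.\tag{13}$$

**Step 4: De Giorgi's iteration.** Rescale so that $r=1$. Swapping $x$ and $y$ preserves each sphere centred at $\bar p$. So by (10), $g$ vanishes on at least half of each such sphere. Where $g>0$, its tangential gradient equals that of $\ell$. The Poincaré inequality for $g^2$ on these spheres, together with (13), gives
$$\int g^4\le C\int g^2|\nabla\ell|^2\le C/K.$$
Hence $\mathcal N(\frac14)\le CK^{-3/4}$.

Next let $S=\{g>0\}\subset\mathbb R^{2n}$, and let $\frac14\le h'<h$. The Sobolev and Hölder inequalities for $g^{3/2}$, then (13), then Chebyshev's inequality give
$$\mathcal N(h)\le C|S|^{1/n}\int g|\nabla g|^2\le C|S|^{1+1/n}\le C\left(\frac{\mathcal N(h')}{(h-h')^3}\right)^{1+1/n}.$$
So $\mathcal N_j=\mathcal N(\frac12-2^{-j-2})$ satisfies $\mathcal N_{j+1}\le C\,32^j\mathcal N_j^{1+1/n}$.

Fix $K$ so large that $C\mathcal N_0^{1/n}\le32^{-n}$. By induction, $\mathcal N_j\le32^{-nj}\mathcal N_0$, and therefore $\mathcal N(\frac12)=0$. Thus $\ell\le\frac34$ within distance $r/2$ of the diagonal. This proves the claim with $c=e^{-2K}(e^{K/4}-1)$. ∎

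## 5. Proof of Theorem 1

By Glaeser's inequality, the vector fields defining $H$ are locally Lipschitz. By (F), mollifications converge in $H$. So the usual product and chain rules hold in $H\cap L^\infty_{\rm loc}$, including $\nabla u_+=1_{\{u>0\}}\nabla u$. Put
$$L_z\psi=\operatorname{div}_x\big(\mathcal A(x,z)\nabla\psi-\gamma(x,z)\psi\big)+f_z(x,z)\psi.$$
The next lemma is a Kato inequality, in the spirit of Carrillo–Chipot [CC].

**Lemma 5.** *On an open subset of $\Omega$, let $w_0,w_1\in H\cap L^\infty_{\rm loc}$ and $0\le\psi\in C_c^2$. Put $u=w_1-w_0$. Suppose that $\mathcal B(w_1,\psi T(u))=\mathcal B(w_0,\psi T(u))$ for every $T\in C^1(\mathbb R)$ with $T(0)=0$. Then*
$$\iint_{w_0(x)<z<w_1(x)}L_z\psi\,dz\,dx\ge0.$$

*Proof.* Let $T=0$ on $(-\infty,0]$ and $T=1$ on $[\sigma,\infty)$, with $0\le T'\le2/\sigma$. By (2) and (H3), the term containing $T'$ satisfies
$$\int\psi T'(u)\big(\mathcal A(x,w_1)\nabla w_1-\mathcal A(x,w_0)\nabla w_0\big)\cdot\nabla u\ge-C\int_{0<u<\sigma}\psi\,|\nabla w_0|_{\mathcal A}|\nabla u|_{\mathcal A}.$$
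The right side tends to $0$ as $\sigma\to0$. Passing to the limit in the remaining terms gives $\mathcal B(\max(w_0,w_1),\psi)\le\mathcal B(w_0,\psi)$.

The lemma now follows from the identity
$$\mathcal B(v,\psi)-\mathcal B(0,\psi)=-\int\!\!\int_0^{v(x)}L_z\psi\,dz\,dx.$$
For smooth $v$ this is an integration by parts. It extends to $H\cap L^\infty_{\rm loc}$ by mollification. ∎

To apply (E), we replace $z$ in the coefficients by a smooth truncation $\vartheta(z)$. We require $0\le\vartheta'\le1$, $\vartheta(z)=z$ for $|z|\le3M/2$, and $\vartheta'=0$ for $|z|\ge2M$.

Let $x_0\in\overline{\Omega''}$ and $D=B_\rho(x_0)\Subset\Omega'$. The radius $\rho\le M/2$ will be small, depending only on the quantities listed in Theorem 1. Let $w_j$ be mollifications of $w$. Choose $\varepsilon_j\downarrow0$ with $\varepsilon_j\int_D|\nabla w_j|^2\le1$. By (E), the truncated equation regularized by $\varepsilon_jI$ has a solution $u_j$ in $D$ with boundary values $w_j$.

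At an interior maximum of $\pm u_j+|x-x_0|^2/\rho$, we would have $|\nabla u_j|\le2$ and $\pm A:D^2u_j\le-c/\rho$. This contradicts the equation when $\rho$ is small. Hence $|u_j|\le M+\rho$, and the truncation has no effect. By Proposition 3, with $2M$ in place of $M$, a subsequence converges in $C^\infty_{\rm loc}(D)$ to a solution $u$ of (1). It satisfies the required bounds on $B_{\rho/2}(x_0)$.

It remains to show that $u=w$. Test the equation for $u_j$ with the compactly supported Lipschitz function
$$y_j=\operatorname{sgn}(u_j-w_j)\,\big(|u_j-w_j|-1/j\big)_+.$$
These functions are uniformly bounded, and $\nabla u_j=\nabla y_j+\nabla w_j$ where $y_j\ne0$. We get
$$\int_D|\nabla y_j|_A^2\le C\int_D\big(1+|\nabla w_j|_A^2\big),$$
which is bounded in $j$. By weak compactness, $u-w$ lies in $H_0(D)$, the closure in $H$ of the Lipschitz functions compactly supported in $D$. Extend $u$ by $w$ outside $D$. Both $\mathcal B(u,\cdot)$ and $\mathcal B(w,\cdot)$ vanish on $H_0(D)$.

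Take $0\le\psi\in C^2_c(\Omega')$ equal to $2\rho^2-|x-x_0|^2$ on $D$. For small $\rho$,
$$L_z\psi=-2\operatorname{tr}\mathcal A+O(\rho)<0\quad\text{on }D\times[-2M,2M].$$
Since $\psi T(\pm(u-w))\in H_0(D)$, Lemma 5 applies in both orders and gives $u=w$ almost everywhere. Covering $\overline{\Omega''}$ by finitely many balls $B_{\rho/2}(x_0)$ finishes the proof. ∎

**Remark.** If $w$ is continuous, the maximum argument above makes the oscillation of $u_j$ as small as we please on a small ball. For a given $N$, §3 needs only finitely many pairs $(m,p)$, and hence only one value of $\delta$. So smoothness of continuous weak solutions follows without §4.

## 6. Proof of Theorem 2

**Existence.** Fix $M>\max|\varphi|$. By (E), the truncated regularized problem has a solution $w^\varepsilon$ with boundary values $\varphi$. Since $zf\le0$, the maximum principle gives $|w^\varepsilon|\le\max|\varphi|$. By Proposition 3, a subsequence converges in $C^\infty_{\rm loc}(D)$ to a solution $w$ of (1).

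We check the boundary values at a point of $\partial D$, taken as the origin, with inner unit normal $\nu$. Put $t=\nu\cdot x+\varepsilon$. Strong convexity gives $t\ge c|x|^2+\varepsilon$ on $\overline D$ near $0$. Let $P$ be the operator of §4 for $w^\varepsilon$.

We construct a barrier $h\asymp t^a$, for some $a>0$, with $Ph\le-1$ on $D\cap B_\rho$. Here $\rho$ is small, and all bounds are uniform in $\varepsilon\le\rho$.

If $|\nu|_{\mathcal A(0,0)}>0$, take $h=\sqrt t$. Then $Ph\le-ct^{-3/2}+Ct^{-1/2}$.

Otherwise $|\nu|_A^2\le C(|x|^2+\varepsilon)\le Ct$. Choose $i$ with $a_i(0)>0$. Then $\nu_i=0$ by (2). The function $s=x_i/\sqrt t$ is bounded and has $\partial_is=t^{-1/2}$. Direct differentiation gives $|\nabla s|_A^2\asymp1/t$ and $|Ps|\le C/t$. So for $\lambda$ and then $C_1$ large, $g=C_1-e^{\lambda s}$ satisfies $g\asymp1$ and $Pg\le-c/t$. Take $h=t^ag$ with $a>0$ small. Then $Ph\le(-c+Ca)t^{a-1}$, as required.

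By (8), $P(e^{\pm Kw^\varepsilon})\ge-C$ for large $K$. For each $\delta>0$, the maximum principle therefore gives
$$e^{\pm Kw^\varepsilon}\le e^{\pm K\varphi(0)}+\delta+C_\delta h\quad\text{on }D\cap B_\rho.$$
Let $\varepsilon\to0$, then $x\to0$, then $\delta\to0$. This shows that $w(x)\to\varphi(0)$.

**Uniqueness.** Let $\gamma=0$ and $f_z\le0$. Let $w_0,w_1$ be two solutions, both bounded by $M$, and put $u=(w_1-w_0)_+$. By (2), $|(1,\dots,1)|_{\mathcal A}\ge c$. So for $\lambda$ and then $C_1$ large, $\phi=C_1-e^{\lambda(x_1+\dots+x_n)}$ is positive and satisfies $L_z\phi\le-c$ on $\overline D\times[-M,M]$.

Let $d$ be the distance to $\partial D$, which is $C^2$ near $\partial D$. For small $s$ and $0<t<s/4$, choose a smooth function $\Psi$ that vanishes near $0$, equals $1$ on $[s,\infty)$, and satisfies
$$0\le\Psi'\le\frac Cs,\qquad\Psi''\le\frac C{st}\,1_{[0,t]}.$$
For this, let $\Psi'$ increase on $[t/2,t]$ and decrease on $[t,s]$. Then $\psi=\phi\,\Psi(d)$ satisfies
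$$L_z\psi\le-c\,1_{\{d>s\}}+\frac Cs\,1_{\{d\le s\}}+\frac C{st}\,1_{\{d\le t\}}.$$
Lemma 5 gives
$$c\int_{d>s}u\le C\sup_{d\le s}u+\frac Cs\sup_{d\le t}u.$$
The function $u$ is continuous and vanishes on $\partial D$. Letting $t\to0$ and then $s\to0$ gives $u=0$. By symmetry, $w_0=w_1$. ∎

## References

[CC] J. Carrillo, M. Chipot, *On some nonlinear elliptic equations involving derivatives of the nonlinearity*, Proc. Roy. Soc. Edinburgh Sect. A 100 (1985).

[Fe] V. S. Fediĭ, *On a criterion for hypoellipticity*, Math. USSR Sb. 14 (1971).

[Fr] K. O. Friedrichs, *The identity of weak and strong extensions of differential operators*, Trans. Amer. Math. Soc. 55 (1944).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).

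[KR] L. Korobenko, C. Rios, *Regularity of solutions to degenerate non-doubling second order equations*, arXiv:1401.8047.

[KRSS] L. Korobenko, C. Rios, E. Sawyer, R. Shen, *Local boundedness, maximum principles, and continuity of solutions to infinitely degenerate elliptic equations with rough coefficients*, Mem. Amer. Math. Soc. 269 (2021), no. 1311.

[KS] L. Korobenko, E. Sawyer, *Continuity of infinitely degenerate weak solutions via the trace method*, arXiv:2007.04878.

[RSW1] C. Rios, E. Sawyer, R. Wheeden, *A priori estimates for infinitely degenerate quasilinear equations*, Differential Integral Equations 21 (2008), no. 1–2.

[RSW2] C. Rios, E. Sawyer, R. Wheeden, *Hypoellipticity for infinitely degenerate quasilinear equations and the Dirichlet problem*, J. Anal. Math. 119 (2013), 1–62; arXiv:1103.3030.

[SW] E. Sawyer, R. Wheeden, *A priori estimates for quasilinear equations related to the Monge–Ampère equation in two dimensions*, J. Anal. Math. 97 (2005), 257–316.
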